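\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dR}{\,\frac{\mathrm{d}R}{R}}
\newcommand{\kinf}[2]{\operatorname{inf}^{#1}_{#2}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\let\epsilon\varepsilon
\let\phi\varphi
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Critical exponents and sharp decay in multi-component reaction-diffusion-advection systems: power counting in velocity space}
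\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether small, localized solutions to a reaction-diffusion system decay or blow up is classically decided by comparing the degree of the nonlinearity with the Fujita exponent. De Rijk and Schneider showed that this rule fails if the components are advected with different velocities, and left the characterization of the harmless nonlinearities open. We find the rule that replaces it, for any number of components, any dimension, any velocities and any monomial growth condition on the reaction terms. An explicit iteration on step functions of the velocity $x/t$ yields both the critical exponent and the exact algebraic decay rate of each component along each ray. On the real line the criterion is a finite system of linear inequalities. For two components in $\R^N$, $N\geq 2$, coupled by $p$-th powers, any relative drift changes the condition $p>1+2/N$ for the existence of global positive solutions into $(N-1)p(p-1)\geq 2$. In three dimensions the critical exponent is thus the golden ratio. The proof rests on multiscale weights which respect both products and Duhamel's formula.
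\end{abstract}

\section{Introduction}

Let $n,N\geq 1$. This paper concerns the stability of the rest state $u=0$ in the reaction-diffusion-advection (RDA) system
\begin{align}
\partial_t u_i = d_i\Delta u_i - c_i\cdot\nabla u_i + f_i(u), \qquad x\in\R^N,\ t\geq 0,\ i=1,\ldots,n, \label{RDA}
\end{align}
with $d_i>0$, arbitrary velocities $c_i\in\R^N$, and a continuous nonlinearity $f\colon\R^n\to\R^n$ which vanishes superlinearly at $0$. Such systems describe drifting species under mass-action kinetics. They also model the interaction of critical modes with different group velocities at the stability boundary of a periodic pattern, see~\cite{RS1,RS2,BUK}.

If all velocities agree, stability is a matter of power counting~\cite{BKL}. Terms of degree above the Fujita exponent $1+2/N$ are harmless, whereas terms of degree at most $1+2/N$ can make arbitrarily small data blow up~\cite{FUJ,HAY,EH,EL}. De Rijk and Schneider~\cite{RS1,RS2} discovered that this count is no longer decisive if the velocities differ. On the real line they proved that certain quadratic and cubic couplings become harmless, while others still cause growth. In~\cite[Section 5]{RS2} they raise the problem of a complete characterization, and single out products $u_ju_l$ in systems with more than two components as the first open case.

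We solve this problem for monomial growth conditions, up to the behavior exactly at the threshold, which we settle in many cases as well. For $\alpha\in[0,\infty)^n$ write $|u|^\alpha=\prod_j|u_j|^{\alpha_j}$ and $|\alpha|=\sum_j\alpha_j$. Let $A_1,\ldots,A_n$ be finite sets of such multi-indices with $|\alpha|\geq1$, and let $p>1$. We assume
\begin{align}
|f_i(u)|\leq C\sum_{\alpha\in A_i}|u|^{p\alpha}\qquad\text{for $u$ in a neighborhood of $0$}. \label{growth}
\end{align}
Every bound by finitely many superlinear monomials has this form. System~\eqref{RDA} with $f_i(u)=\sum_{\alpha\in A_i}|u|^{p\alpha}$ is called the \emph{extremal system}.

A \emph{global solution} is a continuous function which is bounded on finite time intervals and satisfies Duhamel's formula for all $t\geq0$. If $f$ is locally Lipschitz, it is classical and determined by its initial condition. Put $\langle x\rangle=(1+|x|^2)^{1/2}$. We call the rest state \emph{$r$-stable} if for each $\epsilon>0$ there is a $\delta>0$ such that each continuous initial condition with $\|u_0(x)\|\leq\delta\langle x\rangle^{-r}$ admits a global solution with $\|u(t)\|_\infty\leq\epsilon$ for all $t$ and $\|u(t)\|_\infty\to0$ as $t\to\infty$.

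Our criterion assigns a decay exponent to each component along each ray $x=\xi t$. A \emph{profile} is a function $\phi\colon\R^N\to\R$ which takes finitely many values, equals a constant $\phi(\infty)$ outside a bounded set, and whose level sets are finite unions of relatively open convex polyhedra. We denote by
\[
\kinf{k}{E}\phi:=\min\big\{\beta:\dim\{\xi\in E:\phi(\xi)\leq\beta\}\geq k\big\}
\]
its essential infimum over a polyhedral set $E$ with respect to $k$-dimensional Hausdorff measure. For $c\in\R^N$ and $\xi\neq c$ let $H_c(\xi)$ be the half-line $\{c+\mu(\xi-c):\mu\geq1\}$, and define
\begin{align}
\begin{split}
\T_c\phi(\xi)&:=\min\Big\{\kinf{0}{H_c(\xi)}\phi-\tfrac12,\ \ \kinf{1}{H_c(\xi)}\phi-1\Big\},\qquad \xi\neq c,\\
\T_c\phi(c)&:=\min\Big\{\phi(c)-1,\ \ \min_{0\leq k\leq N}\Big(\tfrac12\kinf{k}{\R^N}\phi+\tfrac{N-k-2}{4}\Big)\Big\}.
\end{split}\label{defT}
\end{align}
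As explained in~\S\ref{sec:ill}, $\T_c\phi$ is the decay exponent of a species with velocity $c$ which is fed by a source with decay exponent $\phi$. Fix $r>0$. The initial data are represented by the profiles $\sigma_i$ with $\sigma_i(c_i)=\frac12\min\{r,N\}$ and $\sigma_i=r$ elsewhere. For a vector of profiles $\gamma=(\gamma_1,\ldots,\gamma_n)$ set
\begin{align}
\Phi_i(\gamma):=\min\Big\{\sigma_i,\ \min_{\alpha\in A_i}\T_{c_i}(p\,\alpha\cdot\gamma)\Big\}. \label{defPhi}
\end{align}
The iterates $\gamma^m:=\Phi^m(\sigma)$ are vectors of profiles. They decrease pointwise to a limit $\gamma^*$ with values in $[-\infty,r]^n$. We define
\[
p_*:=\inf\{p>1:\gamma^*\geq0\}.
\]
This number is finite, see~\S\ref{sec:iter}. It depends only on $N$, $r$, the velocities and the sets $A_i$. Our main result says that $p_*$ is the critical exponent and that $\gamma^*$ gives the exact decay rates.

\begin{theorem}\label{main}
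Let $r>0$ and $p>1$.
\begin{itemize}
\item[(i)] If $p>p_*$, then $\inf\gamma_i^*>0$ for all $i$, and the rest state is $r$-stable for every $f$ satisfying~\eqref{growth}. The corresponding small solutions obey
\[
|u_i(\xi t,t)|\leq t^{-\gamma_i^*(\xi)+o(1)},\qquad \|u_i(t)\|_\infty\leq t^{-\inf\gamma^*_i+o(1)}\qquad\text{as }t\to\infty,
\]
for all $\xi\in\R^N$ and all $i$.
\item[(ii)] Let $u$ be a global solution to the extremal system with $u_i(x,0)\geq\delta\langle x\rangle^{-r}$ for all $i$ and some $\delta>0$. Then
\[
\liminf_{t\to\infty}\frac{\ln u_i(\xi t,t)}{\ln t}\geq-\gamma_i^*(\xi)\qquad\text{for all $\xi\in\R^N$ and all $i$}.
\]
Hence, the rates in (i) are sharp. If $\gamma^*$ takes a negative value, in particular if $p<p_*$, then every such solution is unbounded. If, in addition, a pure power of each component occurs in some equation, then no such global solution exists.
\end{itemize}
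\end{theorem}

In practice one need not run the iteration. It suffices to exhibit one subsolution, and this test also applies at the threshold.

\begin{theorem}\label{test}
Let $\gamma$ be a vector of profiles with $0\leq\gamma\leq\Phi(\gamma)$. Assume that there is an $\eta>0$ such that
\begin{align}
\gamma_i\leq\T_{c_i}\big(p\,\alpha\cdot\gamma-\eta\mathbf 1_{\{c_j\}}\big) \label{strict}
\end{align}
holds for all $i,j$ and $\alpha\in A_i$ with $\gamma_j(c_j)=N/2$, $\alpha_j>0$ and $p\sum_{l:\,c_l\neq c_j}\alpha_l<1$. Then the rest state is $\rho$-stable for every $\rho>r$ and every $f$ satisfying~\eqref{growth}. Moreover, $\delta$ can be chosen such that
\[
|u_i(x,t)|\leq\epsilon\,W_{\gamma_i}(x,1+t),\qquad \|u_i(t)\|_\infty\leq\epsilon(1+t)^{-\min\gamma_i},
\]
where $W_{\gamma_i}$ is the weight~\eqref{defW}, which is of size $t^{-\gamma_i(\xi)}$ along the ray $x=\xi t$.
\end{theorem}

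Condition~\eqref{strict} is void if $\gamma_j(c_j)<N/2$ for all $j$. It cannot be dropped, as the equation $\partial_tu=\partial_{xx}u+u^3$ shows~\cite{HAY}. In two important situations the criterion is finite-dimensional.

\begin{theorem}\label{finite}
Assume that the velocities are collinear, which is automatic for $N=1$, or that all monomials in~\eqref{growth} are pure powers. Then there is an explicit finite partition of $\R^N$, depending only on the velocities, such that $\gamma^*\geq0$ if and only if $0\leq\gamma\leq\Phi(\gamma)$ has a solution which is constant on its parts. The latter is a finite system of linear inequalities.

If $r<N$, then this system is solvable if and only if the rest state is $\rho$-stable for every $\rho>r$ and every $f$ satisfying~\eqref{growth}.
\end{theorem}

\subsection{Explicit thresholds}

The first application shows that the Fujita exponent splits into a family of critical exponents, indexed by the dimension of the configuration of velocities.

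\begin{corollary}\label{cyclic}
Let $N\geq2$, $p>1$ and $f_i(u)=|u_{i-1}|^p$, with indices modulo $n$. Suppose that the affine hull of the velocities has dimension $k\geq1$, and that any $k+1$ cyclically consecutive velocities are affinely independent. Then~\eqref{RDA} has a global solution with nonnegative, nontrivial initial condition if and only if
\[
\max_{1\leq m\leq k}\,(N-m)\,p^m(p-1)\geq2.
\]
In that case the rest state is $r$-stable for large $r$.
\end{corollary}

For two components with $c_1\neq c_2$ the condition reads
\[
p\geq\frac12+\sqrt{\frac14+\frac{2}{N-1}}.
\]
This threshold lies strictly below $1+2/N$ for $N\geq3$, and equals $(1+\sqrt5)/2$ for $N=3$. Unlike the Fujita exponent, it belongs to the range of global existence. For $k=N\to\infty$ the threshold is $1+(1+\ln2+o(1))/N$.

On the real line we obtain the critical curve of the Escobedo--Herrero system with drift.

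\begin{corollary}\label{curve}
Let $N=1$, $n=2$, $c_1\neq c_2$ and $f(u)=(|u_2|^p,|u_1|^q)$ with $1<p\leq q$. Then~\eqref{RDA} has a global solution with nonnegative, nontrivial initial condition if and only if $q(p-1)>6$. In that case the rest state is $r$-stable for every $r>1$.
\end{corollary}

For equal velocities and diffusion coefficients the condition is $q(p-2)>3$, see~\cite{EH}. So a quadratic coupling $u_2^2$ always causes blow-up without relative drift, whereas with drift it is harmless precisely if $q>6$. The next result concerns smooth nonlinearities.

\begin{corollary}\label{smooth}
Let $n$ and the velocities be arbitrary.
\begin{itemize}
\item[(i)] Let $N=1$ and $\|f(u)\|\leq C\big(\sum_{c_j\neq c_l}|u_j||u_l|+\|u\|^4\big)$ near $0$. Then the rest state is $r$-stable for every $r>1$, with $|u_i(x,t)|\leq\epsilon\big(\sqrt{1+t}+|x-c_it|\big)^{-1}$.
\item[(ii)] Let $N=2$ and $|f_i(u)|\leq C\big(\sum_{(c_j,c_l)\neq(c_i,c_i)}|u_j||u_l|+\|u\|^3\big)$ near $0$. Let $a\in[\frac34,1)$. Then the rest state is $r$-stable for every $r>2a$, with $\|u(t)\|_\infty\leq\epsilon(1+t)^{-a}$.
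\end{itemize}
\end{corollary}

Part (i) covers the quadratic products asked about in~\cite{RS2}. By part (ii), in the plane and for pairwise different velocities, the only dangerous term in a smooth $f_i$ is $u_i^2$.

\subsection{Comparison with earlier results}

The closest results are those of de Rijk and Schneider, which concern $N=1$ and pairwise different velocities. Their sign convention for $c_i$ is opposite to ours. For two components, \cite[Theorem 1.3]{RS1} gives stability if the reaction terms are bounded by $|u_1u_2|+\|u\|^4$, and~\cite[Theorem 1.4]{RS1} gives unbounded growth for $f=(u_2^2,u_1^2)$. For $n$ components, \cite[Theorem 1.1]{RS2} admits cubic products of different components. These stability results identify terms which leave the linear decay rate intact. Theorem~\ref{main} also covers the regime where the nonlinearity changes the decay rates without destroying stability, and locates the end of that regime. To our knowledge, no critical exponent was previously known for systems with different velocities.

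In the plane, Bukieda~\cite{BUK} recently used different group velocities to control the quadratic interactions of critical modes in the complex Ginzburg--Landau equation. Corollary~\ref{smooth}(ii) is in the same spirit.

On the other hand, \cite{RS1,RS2} allow derivative terms such as $\partial_x(u_i^2)$, which we do not treat. We also do not exploit the signs of the coefficients, which can stabilize an individual system~\cite[Theorem 1.5]{RS1}. Our classification is one of growth conditions.

\subsection{Relationship with other methods}

Like~\cite{RS1}, we use pointwise estimates. This technique comes from the theory of viscous conservation laws~\cite{LZ,ZH}, where algebraic tails between characteristic rays are familiar. That products of waves with different speeds can be controlled goes back, for semilinear hyperbolic systems, to Tartar~\cite{TAR}. It is noted in~\cite{RS2} that pointwise weights become unmanageable as $n$ grows. We avoid this by generating all weights from one formula.

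Our key estimate counts dimensions scale by scale, in the spirit of Weinberg's power counting theorem~\cite{WEI}. Iterating lower bounds through Duhamel's formula follows~\cite{EH,RS1}. The convergence proof in~\S\ref{sec:iter} adapts a standard argument for monotone concave maps~\cite{KRA}. For a scalar equation our criterion gives $p_*=1+2/\min\{r,N\}$, in agreement with~\cite{FUJ,LN}.

\subsection{Set-up}

Formula~\eqref{defT} is motivated in~\S\ref{sec:ill}. We study the map $\Phi$ in~\S\ref{sec:iter} and prove the lower bounds in~\S\ref{sec:lower}. The main part is~\S\ref{sec:global}, where we construct the weights and complete the proofs of the three theorems. The corollaries are derived in~\S\ref{sec:cor}, and~\S\ref{sec:outlook} lists what remains open.

\section{Illustration of the main ideas}\label{sec:ill}

This section is heuristic and is not used in the proofs. Consider a species with velocity $c$, and a source of size $t^{-\beta}$ located within distance $\sqrt t$ of $tP$, where $P$ is a $k$-dimensional polytope of velocities. There are three effects.

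\begin{itemize}
\item \emph{Crossing.} If $c$ is not in the affine hull $\aff P$, the species crosses the source in time $\sqrt t$. This leaves a wake of size $t^{1/2-\beta}$ on all rays between $P$ and $c$.
\item \emph{Traveling along.} If $c\in\aff P$, the species stays in the source for a time of order $t$, and the wake has size $t^{1-\beta}$.
\item \emph{Early emission.} Everything emitted at times $s\lesssim\sqrt t$ is found at time $t$ in the core $|x-ct|\lesssim\sqrt t$. The mass emitted at times of order $s$ is $s^{1-\beta+(N+k)/2}$. Putting $s=\sqrt t$ and dividing by the volume $t^{N/2}$ of the core gives the exponent $\frac\beta2+\frac{N-k-2}{4}$.
\end{itemize}

These are the entries of~\eqref{defT}. As an example, take $N=3$, $c_1\neq c_2$ and $f=(|u_2|^p,|u_1|^p)$ with $p<5/3$. Suppose that both cores decay like $t^{-a}$. Early emission gives $a=\frac{pa}{2}+\frac14$, so $a=\frac{1}{4-2p}$. Crossing produces wakes with exponent $b=pa-\frac12=\frac{p-1}{2-p}$. Both wakes lie on the segment between $c_1$ and $c_2$, so each species travels along the wake of the other, and $b$ is replaced by $pb-1$. Iterating, the exponents tend to $-\infty$ unless $b\geq\frac1{p-1}$, that is, $p^2\geq p+1$. Thus blow-up originates in the wakes and not in the cores.

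The difficulty is to show that there is no fourth effect. Products of wakes create sources on new polytopes, and for $N\geq2$ infinitely many polytopes can arise. Moreover, Duhamel's formula involves all emission times, and all distances between $\sqrt t$ and $t$ from each face of each polytope. We handle the first problem by concavity of $\Phi$, which shows that finitely many polytopes suffice for $p>p_*$. For the second, we observe a point $(x,t)$ at each resolution $R\in[\sqrt t,t]$, record the face on which it appears to lie, and average the corresponding exponents over $\ln R$. In this way the estimate of the Duhamel integral reduces, one resolution at a time, to the three effects above.

\section{The iteration on profiles}\label{sec:iter}

Throughout, $\El$ denotes a finite set of linear forms in $(x,t)\in\R^{N+1}$ which contains $t$ and all components of $x-c_it$, $i=1,\ldots,n$. The points $\xi\in\R^N$ with a given sign vector $(\sgn\ell(\xi,1))_{\ell\in\El}$ form a \emph{stratum}. Strata are relatively open convex polyhedra, and each $\{c_i\}$ is a stratum. We call $\El$ \emph{adapted} to a profile $\phi$ if $\phi$ takes a constant value $\phi(\Sigma)$ on each stratum $\Sigma$. Finitely many profiles always have a common adapted $\El$.

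Let $c$ be one of the velocities. For a relatively open convex polyhedron $P$ we set $\kappa(P)=1$ if $c\in\aff P$ and $\kappa(P)=\frac12$ otherwise. The \emph{shadow} of $P$ is $\{c+\theta(\xi-c):\xi\in P,\ 0<\theta\leq1\}$. If $P$ is bounded, this is the union of $P$ and the relative interior of $\conv(P\cup\{c\})$.

\begin{lemma}\label{lemT}
Let $\El$ be adapted to $\phi$. Then $\T_c\phi$ is a profile, and $\gamma\leq\T_c\phi$ holds if and only if, for every stratum $\Sigma$,
\begin{align}
\gamma&\leq\phi(\Sigma)-\kappa(\Sigma)\quad\text{on the shadow of $\Sigma$}, \label{ruleA}\\
4\gamma(c)&\leq2\phi(\Sigma)-2+\codim\Sigma. \label{ruleB}
\end{align}
The map $\T_c$ is monotone and concave. Moreover, $\T_c\phi\leq\phi-\frac12$, and $\T_c\phi+\frac a2\leq\T_c(\phi+a)\leq\T_c\phi+a$ for constants $a\geq0$.
\end{lemma}
\begin{proof}
The half-line $H_c(\xi)$ meets $\Sigma$ precisely if $\xi$ lies in the shadow of $\Sigma$. It then meets $\Sigma$ in one point if $c\notin\aff\Sigma$, and in an interval of positive length otherwise. The point $c$ lies only in the shadow of the stratum $\{c\}$. Also, $\kinf{k}{\R^N}\phi$ is the minimum of $\phi(\Sigma)$ over the strata of dimension at least $k$. This proves the equivalence. The shadows of bounded strata are bounded polyhedral sets, and the unbounded strata together contribute the constant $\phi(\infty)-1$ for $\xi\neq c$. So $\T_c\phi$ is a profile. The remaining claims follow from~\eqref{defT}, since essential infima are monotone and concave.
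\end{proof}

Consequently, $\Phi$ is monotone, concave and Lipschitz continuous in the supremum norm. Since $\Phi\leq\sigma$, the iterates $\gamma^m$ decrease, and $\gamma\leq\Phi(\gamma)$ implies $\gamma\leq\gamma^*$. The constant $\gamma\equiv\frac12\min\{r,N\}$ satisfies $\gamma\leq\Phi(\gamma)$ for large $p$, so $p_*<\infty$. The limit $\gamma^*$ need not be a vector of profiles, but the following substitute is available.

\begin{proposition}\label{cert}
Let $p>p_*$. Then $\gamma^*$ has a positive lower bound, and $\gamma^m\to\gamma^*$ uniformly. Moreover, there are a vector of profiles $\chi\geq0$ and $\eta_0\in(0,r)$ such that $\Phi(\chi)\geq\chi+\eta_0$ and $\Phi^m(\chi)\to\gamma^*$ uniformly.
\end{proposition}
\begin{proof}
Choose $q\in(1,p)$ such that the iterates $\psi^m$ belonging to the exponent $q$ are nonnegative. For $\alpha\in A_i$ we have $\T_{c_i}(q\,\alpha\cdot\psi^m)\geq\psi_i^{m+1}\geq0$, so $q\,\alpha\cdot\psi^m\geq\frac12$. Hence
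\begin{align}
p\,\alpha\cdot\psi^m\geq q\,\alpha\cdot\psi^m+a,\qquad a:=\tfrac12\big(\tfrac pq-1\big)>0. \label{gain}
\end{align}
By induction $\gamma^m\geq\psi^m$, and then $\gamma^{m+1}\geq\Phi(\psi^m)\geq\frac12\min\{r,N,a\}$ by Lemma~\ref{lemT}. This is the lower bound.

If $\epsilon>0$ satisfies $\epsilon p|\alpha|\leq a$ for all $\alpha$, then~\eqref{gain} also gives $\Phi(\psi^m-\epsilon)\geq\psi^{m+1}$ for all $m$. Put $\theta=r/(r+\epsilon)$. We claim that every vector of profiles $\chi\geq\psi^l-\epsilon$ satisfies
\begin{align}
\Phi^m(\chi)\geq(1-\theta^m)\gamma^m+\theta^m(\psi^{l+m}-\epsilon)\geq\gamma^m-(r+\epsilon)\theta^m. \label{conc}
\end{align}
The first inequality is trivial for $m=0$. If it holds for $m$, monotonicity and concavity give $\Phi^{m+1}(\chi)\geq(1-\theta^m)\gamma^{m+1}+\theta^m\psi^{l+m+1}$. Since $\gamma^{m+1}-\psi^{l+m+1}\leq r$, we have
\[
\psi^{l+m+1}\geq(1-\theta)\gamma^{m+1}+\theta(\psi^{l+m+1}-\epsilon),
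\]
which completes the induction. The second inequality follows from $\gamma^m-\psi^{l+m}\leq r$. Taking $\chi=\gamma^l$ and letting $l\to\infty$ shows that $\gamma^m\to\gamma^*$ uniformly.

So far $p>p_*$ was arbitrary. We may therefore take $q\in(p_*,p)$ and use that the $\psi^m$ converge uniformly and have a positive lower bound. Choose $\epsilon$ below this bound, and $l$ with $\psi^{l+1}\geq\psi^l-\epsilon/2$. Then $\chi:=\psi^l-\epsilon$ satisfies $0\leq\chi\leq\sigma$ and $\Phi(\chi)\geq\chi+\epsilon/2$. Finally, $\Phi^m(\chi)\leq\gamma^m$ and~\eqref{conc} give $\Phi^m(\chi)\to\gamma^*$.
\end{proof}

\begin{proposition}\label{propfinite}
The first assertion of Theorem~\ref{finite} holds.
\end{proposition}
\begin{proof}
If the velocities are collinear, partition $\R^N$ into the points $c_j$, the open segments between neighboring velocities, and the complement of the convex hull of the velocities. Whether $H_{c_i}(\xi)$ meets a given part, and in which dimension, depends only on the part containing $\xi$. So all $\gamma_i^m$ are constant on the parts.

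Next assume that all monomials are pure powers. For nonempty $J\subset\{1,\ldots,n\}$ let $P_J$ be the relative interior of $\conv\{c_j:j\in J\}$, and take the partition generated by these sets. Consider the class of profiles each of whose sublevel sets is $\R^N$ or a union of sets $P_J$. It contains the $\sigma_i$ and is closed under minima and positive multiples. It is also invariant under $\T_{c_i}$. Indeed, if $\phi\leq\beta+1$ everywhere, then $\T_{c_i}\phi\leq\beta$ everywhere. Otherwise, $\{\T_{c_i}\phi\leq\beta\}$ consists of the shadows $P_J\cup P_{J\cup\{i\}}$ of those $P_J$ on which $\phi\leq\beta+\kappa(P_J)$, and possibly of $P_{\{i\}}$. So again all $\gamma_i^m$ are constant on the parts.

In both cases $\gamma^*\geq0$ implies that $\gamma^m\to\gamma^*$ uniformly, so that $\gamma^*$ is constant on the parts and $\gamma^*=\Phi(\gamma^*)$. Conversely, $0\leq\gamma\leq\Phi(\gamma)$ implies $\gamma^*\geq0$. By Lemma~\ref{lemT}, $0\leq\gamma\leq\Phi(\gamma)$ amounts to finitely many linear inequalities for the values of $\gamma$.
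\end{proof}

\section{Lower bounds: proof of Theorem~\ref{main}(ii)}\label{sec:lower}

For a continuous function $F\geq0$ we write \emph{$F\succeq t^{-\beta}$ at $\xi$} if
\[
\liminf_{t\to\infty}\ t^\beta\inf_{|x-\xi t|\leq L\sqrt t}F(x,t)>0\qquad\text{for every }L>0.
\]
This relation is compatible with products and nonnegative powers.

\begin{lemma}\label{lower}
Let $w$ be the Duhamel solution to $\partial_tw=D\Delta w-c\cdot\nabla w+F$ with $w(0)=0$, where $D>0$. Suppose that $F\succeq t^{-\beta}$ at each point of a set $E$.
\begin{itemize}
\item[(a)] If $\xi\neq c$ and $H_c(\xi)$ meets $E$, then $w\succeq t^{1/2-\beta}$ at $\xi$.
\item[(b)] If $c+\mu(\xi-c)\in E$ for all $\mu$ in a nontrivial subinterval of $[1,\infty)$, then $w\succeq t^{1-\beta}$ at $\xi$. This includes the case $\xi=c\in E$.
\item[(c)] If $E$ contains a $k$-dimensional polytope $P$, then $w\succeq t^{-\beta/2-(N-k-2)/4}$ at $c$.
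\end{itemize}
\end{lemma}
\begin{proof}
Passing to a co-moving frame, we may assume $c=0$. At times up to $t$ the heat kernel has mass at least $a_0>0$ in the ball of radius $\sqrt t$. So for $|x-\xi t|\leq L\sqrt t$,
\[
w(x,t)\geq a_0\int_0^t\ \inf_{|y-\xi t|\leq(L+1)\sqrt t}F(y,s)\de s.
\]
For (a), let $\mu\xi\in E$ with $\mu\geq1$, and restrict to $s\in[t/\mu-\sqrt t,t/\mu]$. There $|y-\mu\xi s|=O(\sqrt s)$, so the integrand is at least a positive multiple of $t^{-\beta}$ for large $t$. For (b), substitute $s=t/\mu$ and apply Fatou's lemma to the integral over $\mu$.

For (c), consider the points $y=s\xi+\sqrt s\,\zeta$ with $\xi\in P$ and $\zeta$ normal to $P$, $|\zeta|\leq1$. By Fatou's lemma, the integral of $F(\cdot,s)$ over these points is at least a positive multiple of $s^{(N+k)/2-\beta}$ for large $s$. If $|x|\leq L\sqrt t$ and $s\in[\sqrt t/2,\sqrt t]$, the heat kernel at $(x-y,t-s)$ is at least a positive multiple of $t^{-N/2}$. Integrating over $s$ gives the claim.
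\end{proof}

The next lemma is Kaplan's test function argument~\cite{KAP}.

\begin{lemma}\label{kaplan}
Suppose that a pure power of each component occurs in the extremal system, and let $u\geq0$ be a global solution. Then the integrals of $u_i(\cdot,t)$ over unit balls are uniformly bounded. In particular, $u_i\succeq t^{-\beta}$ at some $\xi$ implies $\beta\geq0$.
\end{lemma}
\begin{proof}
Let $\omega$ be the multiple of $\re^{-\langle x-x_0\rangle}$ with integral one, so that $|\nabla\omega|+|\Delta\omega|\leq C\omega$. We have $\sum_if_i(u)\geq\sum_ju_j^p-n$. By Jensen's inequality, $Y(t)=\sum_i\int u_i\,\omega\de x$ satisfies $Y'\geq n^{1-p}Y^p-CY-n$. Since $Y$ does not blow up, it stays below a constant which is independent of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
All terms in Duhamel's formula are nonnegative. The linear part of $u_i$ at $(x,t)$ is at least $a_0$ times the infimum of $u_i(\cdot,0)$ over the ball of radius $\sqrt t$ around $x-c_it$. Hence $u_i\succeq t^{-r}$ at every $\xi$, and $u_i\succeq t^{-r/2}$ at $c_i$. Since the data have positive mass, also $u_i\succeq t^{-N/2}$ at $c_i$. Thus $u_i\succeq t^{-\sigma_i(\xi)}$ at every $\xi$. By Lemma~\ref{lower} and induction, $u_i\succeq t^{-\gamma_i^m(\xi)}$ at every $\xi$, for all $m$. This gives the lower bound, and with it unboundedness if $\gamma^*$ takes a negative value. The last assertion follows from Lemma~\ref{kaplan}.
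\end{proof}

\begin{remark}
The instability is also seen by compactly supported data. If all continuous, compactly supported truncations of the data $\delta\langle x\rangle^{-r}$ had global solutions bounded by a common constant, the Arzel\`a--Ascoli theorem would produce a bounded global solution for the untruncated data.
\end{remark}

\section{Global analysis: proof of the stability results}\label{sec:global}

In this section the initial time is shifted to $t=1$. Constants implicit in $\lesssim$ and $\asymp$ do not depend on points, times, scales, $\delta$ or $\epsilon$.

\subsection{Plan of proof}

We attach to each profile $\gamma$ a weight $W_\gamma$ in such a way that sums of profiles correspond to products of weights. The key estimate, Proposition~\ref{key}, states that the Duhamel integral maps $W_\phi$ to $W_\gamma$ whenever $\gamma\leq\T_c\phi$, up to a fixed power of a logarithm. To absorb this loss we multiply the weights by a large negative power of the logarithm, which the nonlinearity raises to a higher power. The Gaussian carrying the mass of a component has no such logarithmic factor, and the sources it generates are treated in~\S\ref{sec:gauss}. A fixed point argument then concludes the proof.

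\subsection{Multiscale weights}

We say that a statement holds \emph{for most $R$} if it fails only on a set of scales $R>0$ whose measure with respect to $\mathrm dR/R$ is bounded by a constant. Let $\sgn_Ra=\sgn a$ for $|a|>R$, and $\sgn_Ra=0$ otherwise.

\begin{lemma}\label{round}
Let $\mathcal M$ be a finite set of linear forms on a Euclidean space.
\begin{itemize}
\item[(a)] Given $z$, for most $R$ there is a point $z'$ with $|z'-z|\leq R$ and $\sgn\ell(z')=\sgn_R\ell(z)$ for all $\ell\in\mathcal M$.
\item[(b)] Given $z$ and $\tilde z$, for most $R\geq|z-\tilde z|$ we have $\sgn_R\ell(z)=\sgn_R\ell(\tilde z)$ for all $\ell\in\mathcal M$.
\end{itemize}
\end{lemma}
\begin{proof}
By linear algebra there is a $C_1$ such that, for all subsets $\mathcal M'\subset\mathcal M$,
\begin{align}
\operatorname{dist}\Big(z,\bigcap_{\ell\in\mathcal M'}\ker\ell\Big)\leq C_1\max_{\ell\in\mathcal M'}|\ell(z)|. \label{linalg}
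\end{align}
Discard those $R$ for which some $|\ell(z)|$ lies in $(R/C_0,R]$. Let $z'$ be the orthogonal projection of $z$ onto the common kernel of the forms with $|\ell(z)|\leq R$. Then $|z'-z|\leq C_1R/C_0$. If the constant $C_0$ is large, the point moves by at most $R$ and each form changes by at most $R$. So the forms with $|\ell(z)|>R$ keep their sign, which proves (a). In (b) we have $|\ell(z)-\ell(\tilde z)|\leq R/2$ for most $R\geq|z-\tilde z|$, and it remains to discard those $R$ for which some $|\ell(z)|$ lies in $[R/2,2R]$.
\end{proof}

Let $\El$ be adapted to $\gamma$, let $z=(x,t)$ and $0<R<t$. If $(\sgn_R\ell(z))_{\ell\in\El}$ is the sign vector of a stratum, we denote this stratum by $\Sigma_R(z)$ and put $\gamma(z;R)=\gamma(\Sigma_R(z))$. Otherwise we put $\gamma(z;R)=0$. By Lemma~\ref{round}(a), $\Sigma_R(z)$ exists for most $R<t$. For $t\geq1$ define
\begin{align}
W_\gamma(x,t):=\langle x/t\rangle^{-\gamma(\infty)}\exp\Big(-2\int_{\sqrt t}^t\gamma\big((x,t);R\big)\dR\Big). \label{defW}
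\end{align}
We call a positive function $F$ \emph{tempered} if $F(y,t)\leq C\big(1+|x-y|/\sqrt t\big)^CF(x,t)$ for some constant $C$.

\begin{lemma}\label{weights}
The weights have the following properties.
\begin{itemize}
\item[(a)] $W_{a\gamma+b\phi}=W_\gamma^aW_\phi^b$ for $a,b\in\R$, and $\gamma\leq\phi$ implies $W_\phi\leq W_\gamma$. Another adapted $\El$ changes $W_\gamma$ by a bounded factor.
\item[(b)] $W_\gamma$ is tempered, and $W_\gamma(\xi t,t)\asymp t^{-\gamma(\xi)}$ for each fixed $\xi$.
\item[(c)] There is an $L\geq1$ such that $W_\gamma(x,t)\asymp|x|^{-\gamma(\infty)}$ for $|x|\geq Lt$.
\item[(d)] If $\gamma\equiv b$, then $W_\gamma\asymp(t+|x|)^{-b}$. If $\gamma(c_i)=b/2$ and $\gamma=b$ elsewhere, then $W_\gamma\asymp(\sqrt t+|x-c_it|)^{-b}$.
\end{itemize}
\end{lemma}
\begin{proof}
The first two claims in (a) hold because $\gamma(z;R)$ is linear and monotone in $\gamma$. For the third, apply Lemma~\ref{round}(a) to the union of the two sets of forms. For most $R$ both definitions then give $\gamma(z;R)=\gamma(x'/t')$, where $z'=(x',t')$.

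By Lemma~\ref{round}(b), the integrands in $W_\gamma(x,t)$ and $W_\gamma(y,t)$ agree for most $R\geq\sqrt t+|x-y|$. The smaller scales have measure $\ln(1+|x-y|/\sqrt t)$. So $W_\gamma$ is tempered. For $x=\xi t$, the stratum $\Sigma_R(x,t)$ contains $\xi$ as soon as $R/t$ is below a constant depending on $\xi$. This proves (b).

If $|x|\geq Lt$, the points $z'$ from Lemma~\ref{round}(a) satisfy $|x'/t'|\geq(L-1)/2$, which gives (c). The first part of (d) is clear. In the second, $\gamma(z;R)$ equals $b$ for most $R<|x-c_it|$ and $b/2$ for most larger $R$, and the claim follows by integration.
\end{proof}

\subsection{Linear estimates}

Until the end of~\S\ref{sec:gauss} we fix one component, with diffusion coefficient $D$, and work in its co-moving frame. Thus its velocity is $c=0$. This change of variables translates the profiles and alters the weights by bounded factors only. We fix a profile $\gamma\geq0$ with $\gamma(0)\leq N/2$ and a number $K\geq2$, and set
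\begin{gather*}
\lambda(t)=\ln(2+t),\qquad \Lambda(x,t)=\lambda(t+|x|),\qquad U=W_\gamma\Lambda^{-K},\qquad m(t)=1+t^{N/2-\gamma(0)}\lambda(t)^{-K},\\
g_t(x)=t^{-N/2}\re^{-|x|^2/(4Dt)},\qquad \Gamma(x,t)=t^{-N/2}\re^{-|x|^2/(10Dt)},\qquad \I F(t)=\int_1^t\re^{(t-s)D\Delta}F(s)\de s.
\end{gather*}
The function $U$ is tempered, and $U(0,t)\asymp t^{-\gamma(0)}\lambda(t)^{-K}$. Hence, for each fixed $B>0$,
\begin{align}
t^{-\gamma(0)}\lambda(t)^{-K}\re^{-|x|^2/(Bt)}\lesssim U(x,t),\qquad\text{and so}\qquad m(t)\,\Gamma\lesssim U+\Gamma. \label{core}
\end{align}
Distinguishing between $\gamma(0)<N/2$ and $\gamma(0)=N/2$, we also find
\begin{align}
\int_1^{2\sqrt t}s^{N-1-2\gamma(0)}\lambda(s)^{-K}\de s\lesssim m(t). \label{mass}
\end{align}

\begin{lemma}\label{linear}
Let $t\geq1$ and let $h\geq0$ be a function on $\R^N$. Then $g_t*h\lesssim(U+\Gamma)(\cdot,t)$ holds in each of the following cases.
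\begin{itemize}
\item[(a)] $\int_{|y-x|\leq\sqrt t}h(y)\de y\lesssim t^{N/2}U(x,t)$ for all $x$.
\item[(b)] $h$ is supported in $\{|y|\lesssim\sqrt t\}$ and $\int h\lesssim m(t)$.
\item[(c)] $h=h_b:=\langle y\rangle^{-b}\lambda(|y|)^{-K}$, where $\gamma\leq b$ and $\gamma(0)\leq b/2$.
\end{itemize}
In case (c) we also have $\re^{(t-1)D\Delta}h_b\lesssim(U+\Gamma)(\cdot,t)$.
\end{lemma}
\begin{proof}
For (a), cover $\R^N$ by a lattice of balls of radius $\sqrt t$ and use that $U$ is tempered. In (b) we have $g_t(x-y)\lesssim\Gamma(x,t)$ on the support of $h$, and~\eqref{core} applies. In (c), the part $|y|\leq\sqrt t$ is covered by (b) and~\eqref{mass}. For $|y|\geq\sqrt t$ we have $h_b(y)\lesssim U(y,t)$ by Lemma~\ref{weights}(a),(d), so this part is covered by (a). Finally, the heat kernel at time $t-1$ is $\lesssim g_t$ for $t\geq2$, whereas $\re^{(t-1)D\Delta}h_b\lesssim h_b\lesssim g_t*h_b$ for $t\leq2$.
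\end{proof}

\subsection{Establishing the key estimate}

We need an elementary volume bound.

\begin{lemma}\label{cover}
Let $0<R_0\leq R_1$, and let $X\subset\R^{N+1}$ have diameter $O(R_1)$. Let $k(R)$ be a right-continuous step function on $[R_0,R_1)$ with $O(1)$ jumps, such that for each $R$ the set $X$ lies within distance $O(R)$ of an affine subspace of dimension $k(R)$. Then
\[
|X|\lesssim R_0^{N+1}\exp\Big(\int_{R_0}^{R_1}k(R)\dR\Big).
\]
\end{lemma}
\begin{proof}
Let $k$ be constant on $[a,b)$. The part of $X$ in a ball of radius $b$ lies within $O(a)$ of a $k$-plane, so it is covered by $O((b/a)^k)$ balls of radius $a$. Apply this successively to the $O(1)$ intervals, starting from the largest scale.
\end{proof}

\begin{proposition}\label{key}
Let $\phi$ be a profile with $\gamma\leq\T_0\phi$, let $\El$ be adapted to $\gamma$ and $\phi$, and let $K'\geq K+|\El|+1$. Then
\[
\I\big(W_\phi\Lambda^{-K'}\big)\lesssim U+\Gamma.
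\]
\end{proposition}
\begin{proof}
Put $F=W_\phi\Lambda^{-K'}$ and fix $t\geq1$. For $s\leq t/2$ the heat kernel at time $t-s$ is $\lesssim g_t$. For $s\geq t/2$ we have $\re^{(t-s)D\Delta}F(s)\lesssim F(s)\lesssim g_t*F(s)$, because $F$ is tempered. Therefore
\[
\I F(t)\lesssim g_t*h,\qquad h(y):=\int_1^tF(y,s)\de s.
\]
We split $h$ into three parts, corresponding to the three cases of Lemma~\ref{linear}.

\medskip\noindent\emph{Step 1: the far field.} Let $L$ be the constant from Lemma~\ref{weights}(c) for $\phi$, and put $b=\phi(\infty)-1$. The region $|y|\geq Ls$ contributes $\lesssim h_b$ to $h$. By~\eqref{defT} we have $\gamma\leq b$ away from $0$, and $0\leq\gamma(0)\leq b/2$. So Lemma~\ref{linear}(c) applies.

\medskip\noindent\emph{Step 2: decomposition of the remaining region.} For $S=1,2,4,\ldots$ with $S\leq t$ consider the points $z=(y,s)$ with $S\leq s\leq2S$, $s\leq t$ and $|y|\leq Ls$. Sort them into \emph{pieces} according to the values of $\sgn\ell(z)$ and $\lfloor\log_2\max\{|\ell(z)|,1\}\rfloor$ for all $\ell\in\El$. For each $S$ there are $\lesssim\lambda(S)^{|\El|}$ pieces.

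Let $X$ be a nonempty measurable subset of a piece, and fix $z_0=(y_0,s_0)\in X$. Write $\Sigma_R=\Sigma_R(z_0)$ and
\[
\phi_R=\phi(\Sigma_R),\qquad \kappa_R=\kappa(\Sigma_R),\qquad \nu_R=\codim\Sigma_R.
\]
These are defined for most $R<S$. On the other scales we assign arbitrary bounded values, which only affects constants. For each $z\in X$, the signs $\sgn_R\ell(z)$ and $\sgn_R\ell(z_0)$ agree for most $R\geq1$. Hence
\begin{align}
F\lesssim\lambda(S)^{-K'}\exp\Big(-2\int_{\sqrt S}^S\phi_R\dR\Big)\qquad\text{on }X. \label{Fpiece}
\end{align}
For $R\geq1$ let $\Pi_R\subset\R^{N+1}$ be the common kernel of the forms with $|\ell(z_0)|\leq R$. These forms are bounded by $2R$ on $X$. So by~\eqref{linalg} the set $X$ lies within $O(R)$ of $\Pi_R$. The map $R\mapsto\Pi_R$ is right-continuous with at most $|\El|$ jumps. If $\Sigma_R$ exists, then $\Pi_R$ is the linear span of $\Sigma_R\times\{1\}$. Thus, for most $R\in[1,S)$,
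\begin{align}
\dim\Pi_R=N+1-\nu_R,\qquad (0,1)\in\Pi_R\iff\kappa_R=1. \label{Pi}
\end{align}

\medskip\noindent\emph{Step 3: early times, $S<\sqrt t$.} Let $X$ be a whole piece. Lemma~\ref{cover} on $[\sqrt S,S)$ with $k(R)=\dim\Pi_R$, together with~\eqref{Fpiece} and~\eqref{ruleB}, gives
\[
\int_XF\lesssim\lambda(S)^{-K'}S^{N+1}\exp\Big(-\int_{\sqrt S}^S(2\phi_R+\nu_R)\dR\Big)\lesssim\lambda(S)^{-K'}S^{N-2\gamma(0)}.
\]
We sum over the pieces and over $S<\sqrt t$. By~\eqref{mass}, this part of $h$ has mass $\lesssim m(t)$. It is supported in $|y|\leq2L\sqrt t$, so Lemma~\ref{linear}(b) applies.

\medskip\noindent\emph{Step 4: late times, $\sqrt t\leq S\leq t$.} Fix $x\in\R^N$, and let $X$ be the part of a piece where $|y-x|\leq\sqrt t$. We may assume $X\neq\emptyset$, so that $|x|\leq(2L+1)S$.

Let $R\in[\sqrt t,S)$. Then $X$ lies within distance $R$ of the line $\{y=x\}$. If $(0,1)\notin\Pi_R$, some form with $\ell(0,1)\neq0$ is bounded by $2R$ on $X$, and so $X$ even lies within $O(R)$ of a point. Accordingly, we put $k(R)=1$ if $(0,1)\in\Pi_R$ and $k(R)=0$ otherwise. By~\eqref{Pi}, $k(R)=2\kappa_R-1$ for most such $R$. For $R\in[\sqrt S,\sqrt t)$ we put $k(R)=\dim\Pi_R$. Lemma~\ref{cover} yields
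\begin{align*}
|X|&\lesssim S^{\frac{N+1}{2}}\exp\Big(\int_{\sqrt S}^{\sqrt t}(N+1-\nu_R)\dR+\int_{\sqrt t}^S(2\kappa_R-1)\dR\Big)\\
&=t^{\frac N2}\exp\Big(\int_{\sqrt S}^{\sqrt t}(2-\nu_R)\dR+2\int_{\sqrt t}^S\kappa_R\dR\Big).
\end{align*}
Combining this with~\eqref{Fpiece} and $\lambda(S)\asymp\lambda(t)$, we obtain
\begin{align}
\int_XF\lesssim\frac{t^{N/2}}{\lambda(t)^{K'}}\exp\Big(-\int_{\sqrt S}^{\sqrt t}(2\phi_R-2+\nu_R)\dR\Big)\exp\Big(-2\int_{\sqrt t}^S(\phi_R-\kappa_R)\dR\Big). \label{late}
\end{align}
We compare the two exponentials with the parts $R\geq S$ and $R\leq S$ of the integral in~\eqref{defW}.

By~\eqref{ruleB}, the first exponential is $\lesssim(t/S)^{-2\gamma(0)}$. Since $|x|\lesssim S$ and the components of $x$ belong to $\El$, we have $\Sigma_R(x,t)=\{0\}$ for most $R\in[S,t)$. Thus
\[
(t/S)^{-2\gamma(0)}\asymp\exp\Big(-2\int_S^t\gamma\big((x,t);R\big)\dR\Big).
\]

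For the second exponential, apply Lemma~\ref{round}(a) in $\R^{N+2}$ to the point $(x,s_0,t)$ and to the forms $t-s$, $\ell(x,s)$ and $\ell(x,t)$, $\ell\in\El$. For most $R\in[\sqrt t,S)$ this gives a point $(x',s',t')$ with
\[
0<s'\leq t',\qquad x'/s'\in\Sigma_R(x,s_0),\qquad x'/t'\in\Sigma_R(x,t).
\]
Since $|x-y_0|\leq\sqrt t$, Lemma~\ref{round}(b) shows that $\Sigma_R(x,s_0)=\Sigma_R$ for most such $R$. So $x'/t'$ lies in the shadow of $\Sigma_R$, and~\eqref{ruleA} gives
\[
\gamma\big((x,t);R\big)=\gamma(x'/t')\leq\phi_R-\kappa_R\qquad\text{for most }R\in[\sqrt t,S).
\]

As $\langle x/t\rangle\asymp1$, estimate~\eqref{late} now becomes $\int_XF\lesssim t^{N/2}\lambda(t)^{-K'}W_\gamma(x,t)$. There are $\lesssim\lambda(t)^{|\El|+1}$ pieces in total, and $\Lambda(x,t)\asymp\lambda(t)$. So the last part of $h$ satisfies the hypothesis of Lemma~\ref{linear}(a).
\end{proof}

\subsection{Estimates on Gaussian sources}\label{sec:gauss}

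A source concentrated on a single ray causes no logarithmic loss.

\begin{lemma}\label{gauss}
Let $v$ be one of the velocities. Suppose that~\eqref{ruleA} and~\eqref{ruleB} hold for $\Sigma=\{v\}$, with a number $\beta$ in place of $\phi(\Sigma)$. Let $B\geq4D$ and $K\geq2+B/D$. Then
\[
F(y,s)=s^{-\beta}\lambda(s)^{-K}\re^{-|y-vs|^2/(Bs)}\qquad\text{satisfies}\qquad\I F\lesssim U+\Gamma.
\]
\end{lemma}
\begin{proof}
With $\tau=Bs+4D(t-s)\in[4Dt,Bt]$, convolution of Gaussians gives
\[
\I F(x,t)\lesssim t^{-N/2}\int_1^ts^{N/2-\beta}\lambda(s)^{-K}\re^{-|x-vs|^2/\tau}\de s.
\]
For bounded $t$ the claim follows from~\eqref{core}, so let $t$ be large. For $s\leq\sqrt t$ we have $\tau\leq5Dt$, hence $t^{-N/2}\re^{-|x-vs|^2/\tau}\lesssim\Gamma(x,t)$. Moreover, $N/2-\beta\leq N-1-2\gamma(0)$ by~\eqref{ruleB}. So these times contribute $\lesssim m(t)\Gamma\lesssim U+\Gamma$. It remains to bound
\[
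Q:=t^{-N/2}\lambda(t)^{-K}\int_{\sqrt t}^ts^{N/2-\beta}\re^{-|x-vs|^2/(Bt)}\de s.
\]

Let $v\neq0$ and $s\in[\sqrt t,t]$. Apply Lemma~\ref{round}(a) in $\R^2$ to the forms $s$, $t-s$ and $\ell(vs,t)$. For most $R<s$ it shows that $\Sigma_R(vs,t)$ meets the shadow of $\{v\}$, so that $\gamma((vs,t);R)\leq\beta-\frac12$. For most $R\in[s,t)$ we have $\Sigma_R(vs,t)=\{0\}$. Using~\eqref{ruleB} once more, we get
\[
W_\gamma(vs,t)\gtrsim(s/\sqrt t)^{1-2\beta}(t/s)^{1-\beta-N/2}=s^{N/2-\beta}t^{(1-N)/2}.
\]
Since $U$ is tempered and $v\neq0$, it follows that
\[
Q\lesssim t^{-1/2}\int_{\sqrt t}^tU(vs,t)\,\re^{-|x-vs|^2/(Bt)}\de s\lesssim U(x,t).
\]

Now let $v=0$, so that $\beta\geq\gamma(0)+1$ by~\eqref{ruleA}. If $\gamma(0)<N/2$, integration and~\eqref{core} give $Q\lesssim U$. If $\gamma(0)=N/2$, then $Q\lesssim t^{-N/2}\lambda(t)^{1-K}\re^{-|x|^2/(Bt)}$. Where $\lambda(t)\leq\re^{|x|^2/(2Bt)}$, this is $\lesssim U$ by~\eqref{core}. Elsewhere $\lambda(t)^{1-K}\leq\re^{-(K-1)|x|^2/(2Bt)}$, and so $Q\lesssim\Gamma$.
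\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{test}]
We return to the original frame and take $\El$ adapted to all $\gamma_i$. Set
\[
U_i=W_{\gamma_i}\Lambda^{-K},\qquad\Gamma_i(x,t)=t^{-N/2}\re^{-|x-c_it|^2/(10d_it)},\qquad V_i=U_i+\Gamma_i,
\]
and let $\I_i$ be the Duhamel operator of the $i$-th equation. Since $0\leq\gamma_i\leq\sigma_i$, we have $V_i\lesssim W_{\gamma_i}\lesssim t^{-\min\gamma_i}$ and $\|V_i(t)\|_\infty\to0$. We claim that, for large $K$,
\begin{align}
\I_i\big(|V|^{p\alpha}\big)\lesssim V_i\qquad\text{for all }\alpha\in A_i. \label{closing}
\end{align}

If $\gamma_j(c_j)<N/2$, then $\Gamma_j\lesssim U_j$. So $|V|^{p\alpha}$ is bounded by a constant times the sum of the terms
\[
F_J=\prod_{j\in J}\Gamma_j^{p\alpha_j}\prod_{l\notin J}U_l^{p\alpha_l},\qquad J\subset\{j:\alpha_j>0,\ \gamma_j(c_j)=N/2\}.
\]
We have $F_\emptyset\leq W_{p\alpha\cdot\gamma}\Lambda^{-pK}$, and Proposition~\ref{key} applies as soon as $(p-1)K\geq|\El|+1$.

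If $J\neq\emptyset$, choose $j\in J$ and put $v=c_j$. By Lemma~\ref{weights}(b),
\[
U_l(y,s)\lesssim\big(1+|y-vs|/\sqrt s\big)^Cs^{-\gamma_l(v)}\lambda(s)^{-K}.
\]
If $c_l\neq v$, then $\Gamma_l$ obeys the same bound for large $C$, because it is exponentially small in $s$ unless $|y-vs|\geq|c_l-v|s/2$. If $l\in J$ and $c_l=v$, then $\Gamma_l$ equals $s^{-\gamma_l(v)}$ times a Gaussian centered at $vs$. Consequently,
\[
F_J\lesssim s^{-\beta}\lambda(s)^{-\theta K}\re^{-|y-vs|^2/(Bs)},\qquad\beta=p\,\alpha\cdot\gamma(v),\quad\theta=p\sum_{l:\,c_l\neq v}\alpha_l,
\]
where $B\geq4d_i$ can be chosen independently of $K$. If $\theta\geq1$, Lemma~\ref{gauss} applies directly. If $\theta<1$, we use $s^{-\beta}\lesssim s^{-(\beta-\eta)}\lambda(s)^{-K}$, and Lemma~\ref{gauss} applies with $\beta-\eta$ thanks to~\eqref{strict}. This proves~\eqref{closing}.

Let $\mathcal X$ be the set of continuous $u\colon\R^N\times[1,\infty)\to\R^n$ with $|u_i|\leq\epsilon V_i$ for all $i$, and let $\Psi(u)$ be the right-hand side of Duhamel's formula. Since $\langle y\rangle^{-\rho}\lesssim h_r$ and $\gamma_i\leq\sigma_i$, Lemma~\ref{linear}(c), \eqref{growth} and~\eqref{closing} give
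\[
|\Psi_i(u)|\leq C(\delta+\epsilon^p)V_i,\qquad u\in\mathcal X,
\]
for small $\epsilon$. So $\Psi$ maps $\mathcal X$ into itself if $2C\epsilon^{p-1}\leq1$ and $2C\delta\leq\epsilon$. In the topology of locally uniform convergence $\mathcal X$ is closed and convex, and $\Psi$ is continuous by dominated convergence. The sources $f(u)$ are uniformly bounded, so $\Psi(\mathcal X)$ is equicontinuous on compact sets. The Schauder--Tychonoff theorem provides a fixed point, which is the desired solution. The stated bounds follow after decreasing $\epsilon$ by a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Take $\chi$ and $\eta_0$ from Proposition~\ref{cert}. Then $\chi\leq\sigma-\eta_0$. So the inequality $\chi\leq\Phi(\chi)$ persists when $r$ is replaced by $r-\eta_0$, and~\eqref{strict} is void. Theorem~\ref{test} gives $r$-stability, with solutions satisfying $|u_i|\lesssim W_{\chi_i}$.

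We now improve the bound on such a solution. For $\eta\in(0,\eta_0]$ put $\chi^0=\chi$ and $\chi^{m+1}=\Phi(\chi^m)-\eta$. By induction $\chi^m\geq\chi\geq0$. Suppose that $|u_j|\lesssim W_{\chi_j^m}$ for all $j$. By Lemma~\ref{weights}(a),(d), we have $|u|^{p\alpha}\lesssim W_\phi\Lambda^{-K'}$ for every $K'$, where $\phi=p\,\alpha\cdot\chi^m-\eta$. Moreover, $\chi_i^{m+1}\leq\T_{c_i}\phi$ for $\alpha\in A_i$ by Lemma~\ref{lemT}. Proposition~\ref{key}, and Lemma~\ref{linear}(c) with $b=r-\eta$, therefore give $|u_i|\lesssim W_{\chi_i^{m+1}}$. Thus $|u_i|\lesssim W_{\chi_i^m}$ for all $m$ and $\eta$.

For fixed $m$ we have $\chi^m\to\Phi^m(\chi)$ uniformly as $\eta\to0$, and $\Phi^m(\chi)\to\gamma^*$ uniformly as $m\to\infty$. The decay rates follow from Lemma~\ref{weights}. They are not affected by the shift of time, since the weights are tempered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
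The first assertion is Proposition~\ref{propfinite}. Let $r<N$. If the inequalities are solvable, Theorem~\ref{test} applies, because $\gamma_j(c_j)\leq r/2<N/2$. If they are not, some $\gamma^m$ takes a negative value. As $\gamma^m$ depends continuously on $r$, the same is true for some $\rho>r$ in place of $r$. By Theorem~\ref{main}(ii), the rest state of the extremal system is not $\rho$-stable.
\end{proof}

\section{Proof of the corollaries}\label{sec:cor}

In Corollaries~\ref{cyclic} and~\ref{curve}, a global solution with nonnegative, nontrivial data is positive in all components for $t>0$. Hence $u_i\succeq t^{-N/2}$ at $c_i$ for all $i$, and Lemma~\ref{kaplan} applies.

\begin{proof}[Proof of Corollary~\ref{cyclic}]
Put $h=\frac{1}{2(p-1)}$, so that $ph=h+\frac12$. The condition in the corollary says that
\begin{align}
N\geq M+4hp^{-M} \label{dimcond}
\end{align}
for some $M\in\{1,\ldots,k\}$.

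\emph{Sufficiency.} Let $b_m=h(1+p^{m-M})$. Then $pb_m=b_{m+1}+\frac12$, and $pb_k-1\geq b_k$ since $b_k\geq2h$. The sequence $2b_m-m$ has increments $p^{m-M}-1$, so it is minimal at $m=M$. By~\eqref{dimcond},
\begin{align}
4b_0\leq2b_m-m+N,\qquad m=0,\ldots,k, \label{chain}
\end{align}
with strict inequality for $m=0$. In particular, $b_0<N/2$.

Let $P_i^m=\conv\{c_i,\ldots,c_{i-m}\}$ for $0\leq m<k$, let $P_i^k$ be the convex hull of all velocities, and let $P_i^{-1}=\emptyset$. Define $\gamma_i=b_m$ on $P_i^m\setminus P_i^{m-1}$, and $\gamma_i=r$ outside $P_i^k$, with $r$ large. We verify $\gamma_i\leq\T_{c_i}\phi$ for $\phi=p\gamma_{i-1}$.

Let $\xi\neq c_i$ and $\xi'\in H_{c_i}(\xi)$. If $\xi'\in P_{i-1}^m\setminus P_{i-1}^{m-1}$ with $m<k$, then $\xi\in P_i^{m+1}$, and so $\gamma_i(\xi)\leq b_{m+1}=\phi(\xi')-\frac12$. There is at most one such $\xi'$, because $c_i\notin\aff P_{i-1}^{k-1}$. For all other $\xi'$ we have $\gamma_i(\xi)\leq\gamma_{i-1}(\xi')\leq\phi(\xi')-1$. At $c_i$ we have $\phi(c_i)-1=pb_k-1\geq b_0$. It remains to check $4b_0\leq2\kinf{j}{\R^N}\phi+N-j-2$ for all $j$. For $j\leq k$ we have $\kinf{j}{\R^N}\phi=pb_j$, and this follows from~\eqref{chain} with $m=\min\{j+1,k\}$. For $j>k$ it holds because $r$ is large. So Theorem~\ref{test} applies.

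\emph{Necessity.} Let $a\in[0,N/2]$ be the infimum of all $\beta$ such that $u_i\succeq t^{-\beta}$ at $c_i$ for all $i$. Now put $b_m=h+p^m(a-h)$. By Lemma~\ref{lower}(a), for $m\leq k$ and $\beta>b_m$ we have $u_i\succeq t^{-\beta}$ on the relative interior of $\conv\{c_i,\ldots,c_{i-m}\}$. Lemma~\ref{lower}(c), applied to the simplices of dimension $m-1$, then gives~\eqref{chain} for $1\leq m\leq k$.

A simplex of dimension $k$ has all velocities in its affine hull. On its relative interior, Lemma~\ref{lower}(b) therefore turns $u_{i-1}\succeq t^{-\beta}$ into $u_i\succeq t^{-(p\beta-1)}$ for every $i$. Since negative exponents are excluded, $b_k\geq2h$. Let $M\geq0$ be minimal with $b_M\geq2h$. If $M=0$, then $N\geq2a\geq4h$. If $M\geq1$, then $hp^{-M}\leq a-h\leq hp^{1-M}$, and~\eqref{chain} reads
\[
N\geq M+2h+(4-2p^M)(a-h).
\]
The right-hand side is affine in $a$, with endpoint values $M+4hp^{-M}$ and $M-1+4hp^{1-M}$. In either case~\eqref{dimcond} holds for some index in $\{0,\ldots,k\}$. If this index is $0$, then $p\geq1+2/N\geq N/(N-1)$, and~\eqref{dimcond} also holds with index $1$.
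\end{proof}

\begin{proof}[Proof of Corollary~\ref{curve}]
Let $q(p-1)>6$. The numbers $a=\frac{p+2}{2(pq-4)}$ and $b=\frac{q+2}{2(pq-4)}$ lie in $(0,\frac12)$ and satisfy $pb=2a+\frac12$ and $qa=2b+\frac12$. Let $\gamma_1$ equal $a$ at $c_1$ and $2a$ elsewhere, and let $\gamma_2$ equal $b$ at $c_2$ and $2b$ elsewhere. Then $p\gamma_2$ equals $2a+\frac12$ at $c_2$ and $4a+1$ elsewhere, so $\T_{c_1}(p\gamma_2)\geq\gamma_1$. Likewise $\T_{c_2}(q\gamma_1)\geq\gamma_2$. Theorem~\ref{test} applies with $r=1$.

Conversely, let $u$ be a positive global solution. Let $a,b\in[0,\frac12]$ be the infima of all $\beta$ with $u_1\succeq t^{-\beta}$ at $c_1$ and with $u_2\succeq t^{-\beta}$ at $c_2$, respectively. Lemma~\ref{lower}(c) gives $4a\leq2pb-1$ and $4b\leq2qa-1$. Hence $2(pq-4)b\geq q+2$, and so $q(p-1)\geq6$.

It remains to exclude $q(p-1)=6$. Put
\[
m_1(t)=t^{\frac{p-1}{4}}\inf_{|x-c_1t|\leq\sqrt t}u_1(x,t),\qquad m_2(t)=t^{\frac12}\inf_{|x-c_2t|\leq\sqrt t}u_2(x,t),\qquad\mu(t)=\inf_{s\geq t}m_2(s).
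\]
The function $\mu$ is nondecreasing and positive for $t\geq1$. Keeping only times $s\leq\sqrt t$ in Duhamel's formula, as in Lemma~\ref{lower}(c), we find for $t\geq4$
\[
m_1(t)\gtrsim\mu(\sqrt t/2)^p,\qquad m_2(t)\gtrsim\int_1^{\sqrt t}m_1(s)^q\,\frac{\mathrm ds}{s}.
\]
Thus $\mu(t)\to\infty$ and $\mu(t)\gtrsim\mu(t^{1/4}/4)^{pq}$. Since $pq>6$, it follows that $\mu(t^5)\geq\mu(t)^6$ for large $t$. Along $t_j=t_0^{5^j}$, with $t_0$ large, we get $\ln\mu(t_j)/\ln t_j\to\infty$. This contradicts Lemma~\ref{kaplan}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
We bound $\|u\|^4$ and $\|u\|^3$ by sums of pure powers and apply Theorem~\ref{test}.

(i) Let $\gamma_i(c_i)=\frac12$ and $\gamma_i=1$ elsewhere, and take $r=1$ in the definition of $\Phi$. If a profile $\phi$ is at least $\frac32$ everywhere and at least $2$ outside a finite set, then $\T_{c_i}\phi\geq\gamma_i$. This applies to $\gamma_j+\gamma_l$ for $c_j\neq c_l$, and to $4\gamma_j-\frac12\mathbf 1_{\{c_j\}}$. Condition~\eqref{strict} only concerns the quartic terms, so it holds. The pointwise bound follows from Lemma~\ref{weights}(d).

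(ii) Let $Y$ be the union of all segments $[c_j,c_l]$. Put $\gamma_i(c_i)=a$, $\gamma_i=2a-\frac12$ on $Y\setminus\{c_i\}$ and $\gamma_i=2a$ outside $Y$, and take $r=2a$ in the definition of $\Phi$. The profile $\phi$ of any admitted monomial in the $i$-th equation is at least $3a-\frac12$ at $c_i$, at least $2a$ at the other velocities, at least $4a-1$ on the rest of $Y$, and at least $4a$ outside $Y$.

If $\xi\notin Y$, then $H_{c_i}(\xi)$ contains no velocity, and therefore meets $Y$ in a finite set. So $\T_{c_i}\phi(\xi)\geq4a-\frac32$. On $Y\setminus\{c_i\}$ we have $\T_{c_i}\phi\geq\min\{2a-\frac12,4a-2\}$. Finally, $\T_{c_i}\phi(c_i)\geq\min\{3a-\frac32,\,a,\,2a-\frac34\}$. For $a\geq\frac34$ these bounds give $\T_{c_i}\phi\geq\gamma_i$. Condition~\eqref{strict} is void, since $a<1$.
\end{proof}

\begin{remark}
Stability can depend on the \emph{order} of the velocities, so it is not enough to know which of them differ. Take $N=1$, pairwise different $c_1,c_2,c_3$, and $f=(u_2u_3,u_1^2,0)$.

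Suppose that $c_3$ lies between $c_1$ and $c_2$, and let $u$ be a positive global solution. By Lemma~\ref{lower}, $u_1\succeq t^{-\beta}$ at $c_1$ implies $u_2u_3\succeq t^{-2\beta}$ at $c_3$, and hence $u_1\succeq t^{1/4-\beta}$ at $c_1$. So $u_1$ grows faster than any power of $t$.

In every other order Theorem~\ref{test} applies with $r=3$. Take $\gamma_1(c_1)=\gamma_3(c_3)=\frac38$, $\gamma_2(c_2)=\frac18$, and $\gamma_2=\frac14$ on the rest of the segment $[c_1,c_2]$. At all remaining points take $\gamma_1=2$ and $\gamma_2=\gamma_3=3$.
\end{remark}

\section{Future outlook}\label{sec:outlook}

Theorem~\ref{main} decides stability for every $p\neq p_*$. At $p=p_*$, Theorem~\ref{test} gives a sufficient condition, and Theorem~\ref{finite} and Corollaries~\ref{cyclic} and~\ref{curve} give exact answers in their settings. We have no general answer at the threshold. Both outcomes occur there, and when~\eqref{strict} fails one has to follow logarithmic corrections through the iteration.

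A second problem is to include derivative terms. Divergence structure produces cancellations that a comparison with the extremal system cannot detect, and~\cite[Theorem 1.5]{RS1} shows that Burgers'-type couplings can combine with quadratic terms into effective cubic ones. A suitable extension of~\eqref{defT} would presumably have to be applied after a normal form transform.

Finally, the upper bounds use only Gaussian estimates on the Green's function and no comparison principle. It is therefore natural to try the weights~\eqref{defW} on patterns with several critical modes, where the velocities $c_i$ are replaced by group velocities.

\end{document}
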